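\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bN}{\mathbf N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\brk}{{\breve k}}
\newcommand{\dc}{{\dot c}}
\newcommand{\dw}{{\dot w}}
\newcommand{\ts}{{\tilde s}}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Newton points on Steinberg's cross-section]
{Newton points on Steinberg's cross-section: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

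\begin{abstract}
In this note we give a short proof of Nie's theorem describing how the
Frobenius-twisted conjugacy classes of an unramified reductive group meet the
loop Steinberg cross-section. We compute the Newton point of each element of
the cross-section directly, by one conjugation inside the maximal torus followed
by a reduction modulo the maximal ideal. The argument is the same for all
groups, all classes and all characteristics.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Steinberg's cross-section}
A monic polynomial is the characteristic polynomial of its companion matrix.
Over a valued field, the Newton polygon therefore reads off the valuations of
the eigenvalues of such a matrix from the valuations of its entries. Steinberg
\cite{S} generalized companion matrices to semisimple groups: his cross-section
is an affine space attached to a Coxeter element. Nie \cite{N} considered the
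same space in a loop group and determined its intersection with each
Frobenius-twisted conjugacy class. Our purpose is to prove his theorem in the
spirit of the Newton polygon.

\subsection{The main result}
Let $k$ be a non-archimedean local field of any characteristic, with
uniformizer $\varpi$. We write $\brk$ for the completed maximal unramified
extension of $k$, $\CO$ for its ring of integers, and $\sigma$ for its
Frobenius. The valuation $v$ is normalized by $v(\varpi)=1$, and $v(0)=\infty$.

Let $\bG$ be an unramified connected reductive group over $k$. Fix a reductive
model over $\CO_k$, with a maximal torus and a Borel subgroup
$\bT\subseteq\bB$ defined over $\CO_k$. Let $\bN$ be the normalizer of $\bT$,
$W$ the Weyl group, $X=X_*(\bT)$ the cocharacter lattice, and
$\Pi\subseteq\Phi$ the sets of simple roots and of roots. For $\alpha\in\Phi$
choose a parametrization $u_\alpha:\mathbb G_a\cong\bU_\alpha$ of the root
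subgroup over $\CO$.

Let $\alpha_1,\dots,\alpha_r$ represent the $\sigma$-orbits in $\Pi$, and let
$\omega_i\in\BQ\Phi$ be the sum of the fundamental weights indexed by the orbit
of $\alpha_i$. Take any $\mu\in X$ and any lifts $\ts_i\in\bN(\CO)$ of the
reflections $s_{\alpha_i}$. Then $\dc=\varpi^\mu\ts_1\cdots\ts_r$ lifts the
$\sigma$-Coxeter element $c=s_{\alpha_1}\cdots s_{\alpha_r}$. The \emph{loop
Steinberg cross-section} $\dc\,\bU_c(\brk)$ consists of the elements
\[
x(z)=\varpi^\mu\,\ts_1u_{\alpha_1}(z_1)\cdots\ts_ru_{\alpha_r}(z_r),
\qquad z=(z_1,\dots,z_r)\in\brk^{\,r}.
\]
For $b\in\bG(\brk)$ we denote by $[b]$ its $\sigma$-conjugacy class, by
$\kappa(b)$ its Kottwitz point and by $\nu(b)$ its dominant Newton point; these
are recalled in \S\ref{kottwitz}. The following is \cite[Theorem 0.1]{N}.

\begin{theorem}[Nie]\label{main}
The class $[b]$ meets $\dc\,\bU_c(\brk)$ exactly when $\kappa(b)=\kappa(\dc)$.
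If it does, put $n_i=\<\mu-\nu(b),\omega_i\>$. Then $n_i\in\BZ$ whenever
$\<\nu(b),\alpha_i\>>0$, and
\[
[b]\cap\dc\,\bU_c(\brk)=\varpi^\mu\,\ts_1H_1\cdots\ts_rH_r,\qquad
H_i=\begin{cases}
u_{\alpha_i}(\varpi^{n_i}\CO^\times)&\text{if }\<\nu(b),\alpha_i\>>0,\\
u_{\alpha_i}(\varpi^{\lceil n_i\rceil}\CO)&\text{if }\<\nu(b),\alpha_i\>=0.
\end{cases}
\]
\end{theorem}

Instead of fixing $b$ and searching for its conjugates, we fix $z$ and compute
$\nu(x(z))$. Put $\Lambda=\BZ\Phi^\vee+(1-\sigma)X$. Call a vector
$\nu\in\mu+\Lambda_\BQ$ \emph{adapted to $z$} if it is dominant, is fixed by
$\sigma$, and satisfies, for every $i$,
\[\tag{$*$}
v(z_i)\ge\<\mu-\nu,\omega_i\>,\quad\text{with equality if }\<\nu,\alpha_i\>>0.
\]
Theorem \ref{main} follows in a few lines from the next statement.

\begin{theorem}\label{newton}
For every $z\in\brk^{\,r}$ there is exactly one vector adapted to $z$, and it
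is $\nu(x(z))$.
\end{theorem}

The proof has three steps.

(1) The shortest vector in a polyhedron determined by the $v(z_i)$ is adapted
to $z$.

(2) If $\nu$ is adapted to $z$, then an element of the torus
$\sigma$-conjugates $x(z)$ to $\varpi^\nu g$ with $g$ integral, after roots of
$\varpi$ are adjoined.

(3) In a lowest weight module, the block of $g$ on which $\varpi^\nu$ has
smallest valuation is invertible. So no cancellation occurs in the twisted
powers of $\varpi^\nu g$, and the Newton point is $\nu$.

\subsection{Earlier work}
As far as we know, the only previous proof of Theorem \ref{main} is the one in
\cite{N}. It reduces to translation classes and describes the intersection as
the image of a map, using results of Lusztig \cite{L} on Coxeter orbits and the
bijection of \cite[Proposition 8.9]{S}. The image is then found by means of
cyclic shifts, an induction on the rank, an iteration which terminates by a
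theorem of Malten \cite{M}, and a successive approximation in power series
coordinates. None of this is needed here. We take for granted only the standard
description of $\sigma$-conjugacy classes (\S\ref{kottwitz}) and the existence
of Weyl modules (\S\ref{module}).

Each of our steps has a precedent. Step (1) is a form of the Langlands
retraction to the dominant chamber. Kottwitz \cite[\S\S1.4--1.5]{K06} used this
retraction to describe the Newton strata in the adjoint quotient of a split
group, by conditions of the same shape as $(*)$. That result is about ordinary
conjugacy, where invariant functions are available. The cocharacter used in
step (2) and the passage to roots of $\varpi$ both occur in \cite[\S1]{N}, and
the case of central $\nu$ in \cite[\S4]{N} rests on the same integrality. In
step (3), tracking weights through a Coxeter product goes back to
\cite[\S7]{S}, and recovering slopes from the growth of iterates goes back to
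Katz \cite[\S1.4]{Ka}. We also mention that Ivanov \cite{I} used Newton polygons
of isocrystals, type by type, in a closely related problem for basic classes in
classical groups. The contribution of this note is to combine the three steps
into a direct proof for all classes at once.

\subsection{Outline}
Steps (1), (2) and (3) are carried out in \S\ref{sec:prelim},
\S\ref{sec:rescale} and \S\ref{sec:growth} respectively. Both theorems are
deduced in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
In this section we recall the two invariants of a $\sigma$-conjugacy class and
show that adapted vectors exist.

\subsection{}\label{kottwitz}
We use the following standard facts; see \cite{K85}, \cite[\S4.13, \S7]{K97}
and \cite[\S3]{He}, and also \cite{K14} for positive characteristic.

(K1) The Kottwitz map $\kappa:\bG(\brk)\to\pi_1(\bG)_\sigma=X/\Lambda$ is a
homomorphism, constant on $\sigma$-conjugacy classes. It sends $\varpi^\eta$ to
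the class of $\eta$, and it is trivial on $\bG(\CO)$ and on each
$\bU_\alpha(\brk)$.

(K2) Every class $[b]$ contains an element $\varpi^\eta\dw$, where $\eta\in X$
and $\dw\in\bN(\CO)$ lifts some $w\in W$. The Newton point $\nu(b)$ is the
dominant $W$-conjugate of the average of $\eta$ over the powers of $w\sigma$.
After $\sigma$-conjugating by an element of $\bN(\CO)$, we may and always will
assume that this average is $\nu(b)$ itself.

(K3) The class $[b]$ is determined by the pair $(\kappa(b),\nu(b))$.

\smallskip
Every simple coroot is congruent to some $\alpha_i^\vee$ modulo $(1-\sigma)X$.
Hence
\begin{equation}\label{Lambda}
\Lambda=(1-\sigma)X+\sum_{i=1}^r\BZ\alpha_i^\vee,\qquad
\<(1-\sigma)X,\omega_i\>=0,\qquad \<\alpha_j^\vee,\omega_i\>=\delta_{ij}.
\end{equation}
The next lemma is well known (see \cite[Definition 1.4]{N}); we include a
proof.

\begin{lemma}\label{integral}
Suppose that $\kappa(b)=\kappa(\dc)$, and let $\nu=\nu(b)$. Then
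$\sigma(\nu)=\nu$ and $\nu\in\mu+\Lambda_\BQ$. If $\<\nu,\alpha_i\>>0$, then
$\<\mu-\nu,\omega_i\>\in\BZ$.
\end{lemma}

\begin{proof}
Take $\eta$ and $w$ as in (K2). By (K1) we have $\mu-\eta\in\Lambda$. Since
$w\sigma$ acts trivially on $X/\Lambda$, we also have
$\eta-\nu\in\Lambda_\BQ$, so $\nu\in\mu+\Lambda_\BQ$.

The vector $w^{-1}(\nu)=\sigma(\nu)$ is a dominant $W$-conjugate of $\nu$, so
it equals $\nu$. Therefore $w$ is a product of simple reflections $s_\alpha$
with $\<\nu,\alpha\>=0$. If $\<\nu,\alpha_i\>>0$, no such $\alpha$ lies in the
orbit of $\alpha_i$, and so $w\sigma$ fixes $\omega_i$. In that case
$\<\mu-\nu,\omega_i\>=\<\mu-\eta,\omega_i\>$, which is an integer by
\eqref{Lambda}.
\end{proof}

\subsection{}
Fix a positive definite symmetric bilinear form $(\,,\,)$ on $X_\BQ$ invariant
under $W$ and $\sigma$. For a root $\alpha$, the number $(\nu,\alpha^\vee)$ is
a positive multiple of $\<\nu,\alpha\>$.

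\begin{lemma}\label{exist}
For any $z\in\brk^{\,r}$, the shortest vector $\nu$ of the polyhedron
\[
P=\{\xi\in\mu+\Lambda_\BR;\ \<\mu-\xi,\omega_i\>\le v(z_i)
\text{ for }1\le i\le r\}
\]
is adapted to $z$.
\end{lemma}

\begin{proof}
The set $P$ is closed and convex, and it contains $\mu+t\sum_i\alpha_i^\vee$
for $t\gg0$. So $\nu$ exists. By minimality, $(\nu,\xi)\ge0$ for each $\xi$
such that $\nu+t\xi\in P$ for small $t>0$. By \eqref{Lambda} this applies to
the following directions.
\begin{itemize}
\item Any $\xi\in(1-\sigma)X_\BR$. So $\nu$ is orthogonal to $(1-\sigma)X_\BR$,
which means that $\sigma(\nu)=\nu$.
\item $\xi=\alpha_i^\vee$. So $\<\nu,\alpha_i\>\ge0$ for all $i$, and $\nu$ is
dominant.
\item $\xi=-\alpha_i^\vee$, provided that the $i$-th inequality is strict at
$\nu$. So $\<\nu,\alpha_i\>=0$ for such $i$, which gives $(*)$.
\end{itemize}
Finally, let $A\subseteq\mu+\Lambda_\BR$ be the affine subspace defined by
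those inequalities that are equalities at $\nu$. As $P$ contains a neighborhood
of $\nu$ in $A$, the vector $\nu$ is the orthogonal projection of $0$ to $A$.
Both $A$ and the form are rational, hence so is $\nu$.
\end{proof}

\section{Rescaling by the torus}\label{sec:rescale}
Here we $\sigma$-conjugate $x(z)$ to the product of $\varpi^\nu$ and an
integral element.

\subsection{}
Choose a compatible system of roots $\varpi^{1/e}$, $e\ge1$, and let $L$ be the
field they generate over $\brk$. The polynomials $t^e-\varpi$ are Eisenstein,
so $\sigma$ extends to an automorphism of $L$ which fixes these roots and
preserves the valuation. Let $\CO_L$ be the valuation ring and $\fm$ its
maximal ideal. Now $\varpi^\lambda\in\bT(L)$ is defined for all
$\lambda\in X_\BQ$, and $\sigma(\varpi^\lambda)=\varpi^{\sigma(\lambda)}$.

For $\alpha\in\Pi$, let $K_\alpha$ be the group generated by $\bT(\CO_L)$ and
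$\bU_{\pm\alpha}(\CO_L)$, and put
\[
K_\alpha^\circ=\bU_\alpha(\CO_L)\,\bT(\CO_L)\,\bU_{-\alpha}(\CO_L)
\subseteq K_\alpha.
\]
Lifts of $s_\alpha$ to $\bN(\CO)$ differ by elements of $\bT(\CO)$. Hence the
identity
\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}
=\begin{pmatrix}1&-a^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}a^{-1}&0\\0&a\end{pmatrix}
\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}
\]
in $\mathrm{SL}_2$ gives the second half of
\begin{equation}\label{rankone}
\ts_iu_{\alpha_i}(a)\in K_{\alpha_i}\ \text{ for }a\in\CO_L,\qquad
\ts_iu_{\alpha_i}(a)\in K_{\alpha_i}^\circ\ \text{ for }a\in\CO_L^\times;
\end{equation}
the first half holds because $\ts_i\in K_{\alpha_i}$.

For dominant $\nu\in X_\BQ$, let $\Omega_\nu\subseteq\bG(\CO_L)$ be the set of
products $g_1\cdots g_r$ for which there are \emph{distinct} simple roots
$\gamma_1,\dots,\gamma_r$ such that
\[
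g_i\in K_{\gamma_i}\ \text{ for all }i,\qquad
g_i\in K_{\gamma_i}^\circ\ \text{ if }\<\nu,\gamma_i\>>0.
\]
If $\sigma$ fixes $\nu$, then it preserves $\Omega_\nu$.

\begin{lemma}\label{rescale}
If $\nu$ is adapted to $z$, then
$\varpi^{-\lambda}\,x(z)\,\sigma(\varpi^\lambda)\in\varpi^\nu\Omega_\nu$ for
some $\lambda\in X_\BQ$.
\end{lemma}

\begin{proof}
By \eqref{Lambda} there is $\lambda\in X_\BQ$ with
\[\tag{a}
\mu-\nu=(1-\sigma)\lambda+\sum_{i=1}^rn_i\alpha_i^\vee,\qquad
n_i=\<\mu-\nu,\omega_i\>.
\]
Put $\lambda_i=\sigma(\lambda)-\sum_{j>i}n_j\alpha_j^\vee$ for $0\le i\le r$.
Adding a $\sigma$-fixed vector to $\lambda$ preserves (a) and adds the same
vector to each $\lambda_i$. The pairings of a $\sigma$-fixed vector with
$\alpha_1,\dots,\alpha_r$ can be prescribed freely, using orbit sums of
fundamental coweights. So we may assume that $\<\lambda_i,\alpha_i\>=n_i$ for
$1\le i\le r$. Then $s_{\alpha_i}(\lambda_i)=\lambda_{i-1}$, and
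\[
\ts_iu_{\alpha_i}(z_i)\,\varpi^{\lambda_i}=\varpi^{\lambda_{i-1}}g_i,
\qquad\text{where }g_i=\ts_iu_{\alpha_i}(\varpi^{-n_i}z_i).
\]
Moving $\sigma(\varpi^\lambda)=\varpi^{\lambda_r}$ from right to left and using
(a), we obtain
\[
\varpi^{-\lambda}\,x(z)\,\sigma(\varpi^\lambda)
=\varpi^{\mu-\lambda+\lambda_0}g_1\cdots g_r=\varpi^\nu g_1\cdots g_r.
\]
Condition $(*)$ says that $\varpi^{-n_i}z_i$ lies in $\CO_L$, and is a unit if
$\<\nu,\alpha_i\>>0$. Thus $g_1\cdots g_r\in\Omega_\nu$ by \eqref{rankone}.
\end{proof}

\section{Growth of twisted powers}\label{sec:growth}
In this section we show that $\nu$ is the Newton point of the elements of
$\varpi^\nu\Omega_\nu$. Throughout, $\nu\in X_\BQ$ is dominant and fixed by
$\sigma$.

\subsection{}\label{module}
Let $k'\subseteq\brk$ be an unramified extension of $k$ of finite degree $d$
which splits $\bG$. For a dominant character $\chi\in X^*(\bT)$, consider the
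dual of the Weyl module of highest weight $\chi$ \cite[II.8.3]{J}. It is a
representation of $\bG$ on a finite free $\CO_{k'}$-module. We fix a basis of
weight vectors over $\CO_{k'}$, extend scalars to $\CO_L$, and call the result
$V$. We need only that
\[
V=\bigoplus_{\delta\in\BZ_{\ge0}\Pi}V_\delta,\qquad V_0\ne0,
\]
where $V_\delta$ is the weight space of weight $\delta-\chi$. As in any
representation, $u-1$ maps $V_\delta$ into
$\bigoplus_{m\ge1}V_{\delta+m\alpha}$ for $u\in\bU_\alpha(\CO_L)$ and
$\alpha\in\Phi$.

Note that $\<\nu,\delta\>\ge0$ for all $\delta\in\BZ_{\ge0}\Pi$. Let $p$ be the
projection of $V$ onto $\bigoplus_{\<\nu,\delta\>=0}V_\delta$ along the other
weight spaces. Its image $pV$ contains $V_0$, so it is nonzero.

\begin{lemma}\label{block}
For $g\in\Omega_\nu$, the operator $pgp$ restricts to an automorphism of the
$\CO_L$-module $pV$.
\end{lemma}

\begin{proof}
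Write $g=g_1\cdots g_r$ as in the definition of $\Omega_\nu$. The factor $g_i$
changes weights only by multiples of $\gamma_i$. Thus $pgp$ is a sum of
composites
\[
V_{\delta_r}\to V_{\delta_{r-1}}\to\cdots\to V_{\delta_0}
\]
of blocks of $g_r,\dots,g_1$, where $\delta_{i-1}-\delta_i\in\BZ\gamma_i$ and
$\<\nu,\delta_0\>=\<\nu,\delta_r\>=0$. Because the $\gamma_i$ are distinct, the
coefficient of any simple root changes at most once along this sequence. Its
value in $\delta_i$ is therefore its value in $\delta_0$ or in $\delta_r$.
Hence $0\le\<\nu,\delta_i\>\le\<\nu,\delta_0+\delta_r\>=0$, that is, every
$V_{\delta_i}$ lies in $pV$. This shows that
\[
pgp=(pg_1p)\cdots(pg_rp).
\]

If $\<\nu,\gamma_i\>=0$, then $g_i$ commutes with $p$. If
$\<\nu,\gamma_i\>>0$, write $g_i=utu'$ according to the definition of
$K_{\gamma_i}^\circ$. Now $u-1$ strictly raises $\<\nu,\delta\>$ and $u'-1$
strictly lowers it, so $pu=p$ and $u'p=p$. Therefore $pg_ip=tp$. In both cases
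$pg_ip$ is an automorphism of $pV$.
\end{proof}

\subsection{}
For $y\in\bG(L)$ put $y^{(n)}=y\,\sigma(y)\cdots\sigma^{n-1}(y)$, and let
$\val(y)$ be the least valuation of an entry of the matrix of $y$ on
$V\otimes L$. Then $\val(yy')\ge\val(y)+\val(y')$, with equality if
$y'\in\bG(\CO_L)$. As the representation is defined over $\CO_{k'}$, we also
have $\val(\sigma^d(y))=\val(y)$.

\begin{proposition}\label{growth}
Suppose that $b\in\bG(\brk)$ is $\sigma$-conjugate under $\bG(L)$ to
$y=\varpi^\nu g$ with $g\in\Omega_\nu$. Then $\nu(b)=\nu$.
\end{proposition}

\begin{proof}
Fix a dominant character $\chi$, with $V$ and $p$ as above. We compute the
growth of $\val(y^{(n)})$ in two ways.

The element $\varpi^\nu\in\bT(L)$, multiplied by the scalar
$\varpi^{\<\nu,\chi\>}$, acts on $V_\delta$ by $\varpi^{\<\nu,\delta\>}$. This
operator is integral and congruent to $p$ modulo $\fm$. Hence the operator
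$A_n=\varpi^{n\<\nu,\chi\>}y^{(n)}$ is integral, and
\[
A_n\,p\equiv(p\,g\,p)\,(p\,\sigma(g)\,p)\cdots(p\,\sigma^{n-1}(g)\,p)
\pmod{\fm}.
\]
Each $\sigma^j(g)$ lies in $\Omega_\nu$. By Lemma \ref{block} the right hand
side is an automorphism of $pV\neq0$, so $A_n\not\equiv0\pmod\fm$. Thus
\[\tag{a}
\val(y^{(n)})=-n\<\nu,\chi\>\quad\text{for all }n\ge1.
\]

On the other hand, we may take $b=\varpi^\eta\dw$ as in (K2). Let $n$ be
divisible by $d$ and by the order of $w\sigma$ on $X$. Then
$b^{(n)}\in\varpi^{n\nu(b)}\bN(\CO)$. Since $\nu(b)$ is dominant and
$V_0\ne0$, we get
\[\tag{b}
\val(b^{(n)})=-n\<\nu(b),\chi\>.
\]

Write $y=h^{-1}b\,\sigma(h)$ with $h\in\bG(L)$. Then
$y^{(n)}=h^{-1}b^{(n)}\sigma^n(h)$ and $b^{(n)}=h\,y^{(n)}\sigma^n(h^{-1})$.
For $n$ as above, (a) and (b) give
\[
n\,|\<\nu-\nu(b),\chi\>|=|\val(y^{(n)})-\val(b^{(n)})|
\le-\val(h)-\val(h^{-1}).
\]
The bound does not depend on $n$, so $\<\nu-\nu(b),\chi\>=0$. The dominant
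characters span $X^*(\bT)_\BQ$, and therefore $\nu(b)=\nu$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{newton}]
A vector adapted to $z$ exists by Lemma \ref{exist}. By Lemma \ref{rescale} and
Proposition \ref{growth}, any such vector equals $\nu(x(z))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (K1), $\kappa(x(z))=\kappa(\dc)$ for all $z$. So the intersection is empty
unless $\kappa(b)=\kappa(\dc)$, which we now assume. By (K3) and Theorem
\ref{newton},
\[
x(z)\in[b]\iff\nu(x(z))=\nu(b)\iff\nu(b)\text{ is adapted to }z.
\]
By Lemma \ref{integral}, the dominant vector $\nu(b)$ is fixed by $\sigma$ and
lies in $\mu+\Lambda_\BQ$. It is therefore adapted to $z$ exactly when
$v(z_i)\ge n_i$ for all $i$, with equality if $\<\nu(b),\alpha_i\>>0$. The same
lemma shows that $n_i$ is an integer in the latter case. As
$v(z_i)\in\BZ\cup\{\infty\}$, these conditions say precisely that
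$u_{\alpha_i}(z_i)\in H_i$ for all $i$. This proves the formula for the
intersection. Each $H_i$ is nonempty, so the intersection is nonempty as well.
\end{proof}

\begin{thebibliography}{K85}

\bibitem[He]{He} X.~He, \emph{Geometric and homological properties of affine
Deligne--Lusztig varieties}, Ann. of Math. (2) \textbf{179} (2014), 367--404.

\bibitem[I]{I} A.~B.~Ivanov, \emph{On a decomposition of $p$-adic Coxeter
orbits}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Article 19.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Representations of algebraic groups},
2nd ed., Math. Surveys Monogr. \textbf{107}, Amer. Math. Soc., 2003.

\bibitem[Ka]{Ka} N.~M.~Katz, \emph{Slope filtration of $F$-crystals},
Ast\'erisque \textbf{63} (1979), 113--164.

\bibitem[K85]{K85} R.~E.~Kottwitz, \emph{Isocrystals with additional
structure}, Compositio Math. \textbf{56} (1985), 201--220.

\bibitem[K97]{K97} R.~E.~Kottwitz, \emph{Isocrystals with additional
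structure. II}, Compositio Math. \textbf{109} (1997), 255--339.

\bibitem[K06]{K06} R.~E.~Kottwitz, \emph{Dimensions of Newton strata in the
adjoint quotient of reductive groups}, Pure Appl. Math. Q. \textbf{2} (2006),
817--836.

\bibitem[K14]{K14} R.~E.~Kottwitz, \emph{$B(G)$ for all local and global
fields}, arXiv:1401.5728.

\bibitem[L]{L} G.~Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius},
Invent. Math. \textbf{38} (1976), 101--159.

\bibitem[M]{M} W.~Malten, \emph{From braids to transverse slices in reductive
groups}, preprint, 2021.

\bibitem[N]{N} S.~Nie, \emph{Steinberg's cross-section of Newton strata},
arXiv:2307.12521.

\bibitem[S]{S} R.~Steinberg, \emph{Regular elements of semisimple algebraic
groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{25} (1965), 49--80.

\end{thebibliography}
\end{document}
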